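\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem*{ConjB}{Conjecture B}
\newtheorem*{ConjBp}{Conjecture B'}
\newtheorem*{MainThm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}

\newcommand{\C}{{\mathbf{C}}}
\newcommand{\cJ}{{\mathcal{J}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\fq}{{\mathfrak{q}}}
\newcommand{\la}{\lambda}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\Vol}{\operatorname{Vol}}

\title[Volumes of sublevel sets]{A short proof of the volume conjectures of Demailly--Koll\'ar and Jonsson--Musta\c{t}\u{a}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020\,\emph{Mathematics Subject Classification}.
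Primary 32U05; Secondary 32D15, 32U25, 14F18.}

\begin{document}

\begin{abstract}
  We deduce the volume estimates conjectured by Demailly--Koll\'ar and
  Jonsson--Musta\c{t}\u{a} from a single application of the classical
  Ohsawa--Takegoshi theorem, to the constant function $1$ and with no weight.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This note is about the size of the set on which a plurisubharmonic (psh)
function is very negative. We give a short and unconditional proof of the
lower bounds that Jonsson and Musta\c{t}\u{a}~\cite{JM} derived from a
conjecture on valuations.

\smallskip
Consider a psh germ $\f$ at a point $x$ of an $n$-dimensional complex
manifold, and a nonzero ideal $\fq=(f_1,\dots,f_m)\subseteq\cO_x$. Put
$|\fq|:=\max_i|f_i|$. The \emph{jumping number} of $\f$ relative to $\fq$ is
\begin{equation*}
  c_x^\fq(\f):=\sup\{c>0\mid |\fq|^2e^{-2c\f}\ \text{is integrable near $x$}\}.
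\end{equation*}
It is positive by a theorem of Skoda~\cite{Skoda}. For $\fq=\cO_x$ it is the
\emph{complex singularity exponent} $c_x(\f)$. Demailly and
Koll\'ar~\cite{DK} proposed the following quantitative form of their openness
conjecture. We keep the labels of~\cite{JM}.
\begin{ConjB}
  Suppose $\la:=c_x(\f)$ is finite, and let $U$ be an open neighborhood of
  $x$ in the domain of $\f$. Then there is $\kappa>0$ such that
  $\Vol(U\cap\{\la\f<\log r\})\ge\kappa r^2$ for all small $r>0$.
\end{ConjB}
Jonsson and Musta\c{t}\u{a} extended this to all jumping
numbers.\footnote{In the arXiv version of~\cite{JM}, the displayed inequality
  is printed with $c_x(\f)$ in place of $c_x^\fq(\f)$. The proof given there
  concerns $c_x^\fq(\f)$.}
\begin{ConjBp}
  Suppose $\la:=c_x^\fq(\f)$ is finite, and let $U$ be an open neighborhood
  of $x$ in the domain of $\f$ and of the $f_i$. Then there is $\kappa>0$
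  such that, for all small $r>0$,
  \begin{equation}\label{e:main}
    \Vol\bigl(U\cap\{\la\f-\log|\fq|<\log r\}\bigr)\ge\kappa r^2.
  \end{equation}
\end{ConjBp}
The main results of~\cite{JM}, Theorems~D and~D', say that these two
statements hold in dimension $n$ provided that the log canonical thresholds
(resp.\ the jumping numbers) of graded sequences of ideals in at most $n$
variables are computed by quasimonomial valuations. We shall not need this
hypothesis, so both theorems are contained in the following one.
\begin{MainThm}
  Conjecture~B', and hence Conjecture~B, holds in every dimension.
\end{MainThm}
This statement is due to Guan and Zhou~\cite{GZeff}; our contribution is the
proof. Its only nonelementary ingredient is the extension theorem of Ohsawa
and Takegoshi~\cite{OT} in its original form, for a hyperplane section of a
bounded pseudoconvex domain. That theorem is also an ingredient of~\cite{JM}.
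We need neither a weight nor the optimal constant in it. Openness is not used,
but comes out as a corollary, see Remark~\ref{R:open}.

Here is the idea when $\fq=\cO_x$. Assume $\f\le0$ and set $\p=c\f$, where
$c>c_x(\f)$. The slice $\{w=t\}$ of the Hartogs domain $\{|w|<e^{-\p(z)}\}$ is
the sublevel set $\{\p<-\log t\}$. We extend the function $1$ from this slice
to a holomorphic function $g=\sum_ka_k(z)w^k$ whose squared norm, for the
Fubini--Study measure in $w$, is at most a constant times the volume of the
slice. Now a function of bounded Fubini--Study norm on a large disc is almost
affine. This makes $(1-a_0-ta_1)e^{-\p}$ square integrable. As $e^{-\p}$ is
not square integrable near $x$, we must have
\begin{equation*}
  a_0(x)+ta_1(x)=1.
\end{equation*}
By the mean value inequality, the norm of $g$ is then at least a constant
times $1/t$, and this is the required bound on the volume. For a principal
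ideal $\fq=(f)$ we use the radius $|f|e^{-\p}$ instead, and replace evaluation
at $x$ by a linear form on a space of jets.

\smallskip
Let us compare with earlier work. Conjecture~B was proved in dimension two by
Favre and Jonsson~\cite{FJ}. In general it follows from~\cite{JM} together
with a theorem of Xu~\cite{Xu}, which rests on the boundedness of complements.
The openness conjecture was proved by Berndtsson~\cite{Ber} and its strong
form by Guan and Zhou~\cite{GZ}. Other proofs of the latter were given by
Hiep~\cite{Hiep} and Lempert~\cite{Lem}, and recently by Takakura~\cite{Tak},
who uses a sharp division theorem. Openness only says that an integral
diverges, whereas~\eqref{e:main} is a bound at every scale.

We know of three proofs of Conjecture~B'. Guan and Zhou~\cite{GZeff} combine
strong openness with a twisted $\bar\partial$-estimate adapted to cutoff
functions of $\la\f-\log|f|$. Bao, Guan and Yuan~\cite{BGY}, extending work of
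Guan~\cite{Guan}, avoid strong openness. They use an estimate of the same kind
to prove the concavity of minimal $L^2$ integrals attached to modules at
boundary points. Bao and Guan~\cite{BG} use such an estimate, these modules,
and the log-subharmonicity of Bergman kernels, which they obtain from the
optimal extension theorem. The proof below needs none of these tools. On the
other hand, those papers give sharp constants, and we do not.

Several of our ideas are borrowed. From~\cite{GZeff} we take the plan of
finding a small holomorphic function in a given class modulo a multiplier
ideal, as well as the passage from $(f,\p)$ to $(f^2,\p+\max\{\p,\log|f|\})$.
Letting sublevel sets vary with an extra complex variable, and testing against
a linear form, are devices found in~\cite{Ber,BL,BG}. Extension along a
projective fiber recalls Ohsawa's derivation of division from
extension~\cite{Ohs}. What appears to be new is that the small function can be
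read off from the first two Taylor coefficients of one extension.

\smallskip
In~\S\ref{S:back} we list the classical facts that we use. The small function
is constructed in~\S\ref{S:hartogs}, and the Main Theorem is deduced
in~\S\ref{S:proof}.

\section{Background}\label{S:back}
Throughout, $B$ is the open unit ball in $\C^n$ and $(\cO_0,\fm)$ is the local
ring of holomorphic germs at the origin. Integrals and volumes on $\C^n$, or
on an affine subspace, are Euclidean.

\subsection{Extension of holomorphic functions}
The following is the main theorem of~\cite{OT} with weight zero.
\begin{Thm}\label{T:OT}
  There is a constant $C=C(n)$ with the following property. Let
  $\Omega\subseteq\C^{n+2}$ be a pseudoconvex domain of diameter at most $3$
  and let $H$ be a complex hyperplane. Then every square integrable
  holomorphic function $h$ on $\Omega\cap H$ extends to a holomorphic function
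  $G$ on $\Omega$ with
  \begin{equation*}
    \int_\Omega|G|^2\le C\int_{\Omega\cap H}|h|^2.
  \end{equation*}
\end{Thm}
The letter $C$ will always denote this constant. Recall that a pseudoconvex
open set remains pseudoconvex if we remove the zeros of a holomorphic
function, or if we pass to the subset where a psh function is negative. Recall
also that a square integrable holomorphic function on the complement of a
proper analytic subset of $B$ extends holomorphically to $B$,
see~\cite[Ch.~VIII, Lemma~7.3]{Dem}.

\subsection{Ideals are closed}
We need this well-known fact in the following form.
\begin{Lemma}\label{L:Krull}
  Let $J\subseteq\cO_0$ be an ideal and $h\in\cO_0\setminus J$. Then there is
  $\delta>0$ such that $\int_B|F|^2\ge\delta$ for every holomorphic function
  $F$ on $B$ with $h-F\in J$.
\end{Lemma}
\begin{proof}
  Krull's intersection theorem gives $J=\bigcap_k(J+\fm^k)$, so
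  $h\notin J+\fm^k$ for some $k$. Choose a linear form $\xi$ on $\cO_0$ that
  vanishes on $J+\fm^k$ and has $\xi(h)=1$. It is a linear combination of the
  Taylor coefficients of order less than $k$, so by the Cauchy estimates it is
  bounded for the $L^2(B)$ norm on holomorphic functions. If $h-F\in J$, then
  $\xi(F)=1$, and the lemma follows.
\end{proof}

\section{Hartogs domains}\label{S:hartogs}
In this section we fix a psh function $\p\le0$ on $B$, with
$\p\not\equiv-\infty$, a holomorphic function $f\not\equiv0$ on $B$ with
$|f|\le1$, and a real number $t\ge1$. Set
\begin{equation*}
  X:=B\setminus\{f=0\}
  \quad\text{and}\quad
  R:=|f|e^{-\p}\colon X\to(0,\infty].
\end{equation*}
The function $-\log R$ is psh on $X$. In particular, $R$ is lower
semicontinuous and finite almost everywhere. Consider the Hartogs domain
\begin{equation*}
  D:=\{(z,w)\in X\times\C\mid |w|<R(z)\}.
\end{equation*}

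\subsection{Extension from a slice}
Estimates with the weight $(1+|w|^2)^{-2}$ go back to~\cite{OT}. We obtain the
one we need from Theorem~\ref{T:OT} by writing $w$ in homogeneous coordinates.
\begin{Lemma}\label{L:ext}
  There is a holomorphic function $g$ on $D$ such that $g(z,t)=1$ whenever
  $R(z)>t$, and
  \begin{equation}\label{e:ext}
    \int_D\frac{|g|^2}{(1+|w|^2)^2}\le2C\Vol\{R>t\}.
  \end{equation}
\end{Lemma}
\begin{proof}
  Define
  \begin{equation*}
    \Omega:=\{(z,a,b)\in X\times\C^2\mid
    |a|^2+|b|^2<1,\ b\ne0,\ |a/b|<R(z)\}.
  \end{equation*}
  This set is obtained from a product of two unit balls by removing the zeros
  of $bf(z)$ and then requiring the psh function $\log|a/b|-\log R(z)$ to be
  negative. Hence it is pseudoconvex, of diameter less than $3$. It is
  connected, since it retracts onto $X\times\{0\}\times\{0<|b|<1\}$.

  The hyperplane $H:=\{a=tb\}$ meets $\Omega$ in the product of $\{R>t\}$ and
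  a punctured disc of radius one. Theorem~\ref{T:OT} therefore gives a
  holomorphic function $G$ on $\Omega$ with
  \begin{equation*}
    G=1\ \text{on $\Omega\cap H$}
    \quad\text{and}\quad
    \int_\Omega|G|^2\le\pi C\Vol\{R>t\}.
  \end{equation*}
  Both properties persist when we average $G$ over the rotations
  $(a,b)\mapsto(e^{i\theta}a,e^{i\theta}b)$, so we may take $G$ invariant.
  For $(z,w)\in D$, the function $b\mapsto G(z,wb,b)$ is then holomorphic and
  rotation invariant on the punctured disc $0<|b|^2<(1+|w|^2)^{-1}$. It is
  thus a constant, which we call $g(z,w)$. The function $g$ is holomorphic on
  $D$, and $g(z,t)=1$ when $R(z)>t$. The substitution $a=wb$ gives
  \begin{equation*}
    \int_\Omega|G|^2
    =\int_D|g|^2\int_{|b|^2<(1+|w|^2)^{-1}}|b|^2
    =\frac\pi2\int_D\frac{|g|^2}{(1+|w|^2)^2},
  \end{equation*}
  which proves~\eqref{e:ext}.
\end{proof}

\subsection{Truncating the Taylor series}
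With $g$ as in Lemma~\ref{L:ext}, write $g(z,w)=\sum_{k\ge0}a_k(z)w^k$. The
$a_k$ are holomorphic on $X$, and the series converges for $|w|<R(z)$. Define
functions $P$, $s$ and $N\ge0$ on $X$ by
\begin{equation*}
  P:=a_0+ta_1,\qquad
  s:=\min\{R,1\},\qquad
  N(z)^2:=\int_{|w|<R(z)}\frac{|g(z,w)|^2}{(1+|w|^2)^2}.
\end{equation*}
By~\eqref{e:ext} we have
\begin{equation}\label{e:N}
  \int_XN^2\le2C\Vol\{R>t\}<\infty.
\end{equation}
\begin{Lemma}\label{L:taylor}
  At every point of $X$ where $R$ and $N$ are finite, we have
  \begin{itemize}
  \item[(i)] $s^2|P|\le4tN$;
  \item[(ii)] $Rs\,|1-P|\le2t+8t^2N$.
  \end{itemize}
\end{Lemma}
\begin{proof}
  Fix such a point $z$ and let $0<\rho\le R$. The monomials $w^k$ are
  orthogonal on the disc of radius $\rho$, so
  \begin{equation*}
    \frac{\pi\rho^{2k+2}}{k+1}|a_k|^2
    \le\int_{|w|<\rho}|g(z,w)|^2\le(1+\rho^2)^2N^2,
  \end{equation*}
  that is,
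  \begin{equation}\label{e:coeff}
    |a_k|\le\sqrt{\frac{k+1}{\pi}}\;\frac{1+\rho^2}{\rho^{k+1}}\,N.
  \end{equation}
  For $\rho=s\le1$ this shows that $|a_0|$ and $|a_1|$ are at most $2N/s^2$,
  and~(i) follows.

  If $R<2t$, then $Rs\le2t$ and $R/s=\max\{R,1\}\le2t$, so~(i) gives
  \begin{equation*}
    Rs\,|1-P|\le Rs+(R/s)\,s^2|P|\le2t+8t^2N.
  \end{equation*}
  If $R\ge2t$, then $s=1$ and $g(z,t)=1$, so that $1-P=\sum_{k\ge2}a_kt^k$.
  We use~\eqref{e:coeff} with $\rho=R$. Since $1+R^2\le2R^2$ and
  $\sqrt{(k+1)/\pi}\le k/2$ for $k\ge2$, we get
  \begin{equation*}
    R\,|1-P|\le t^2N\sum_{k\ge2}k\,(t/R)^{k-2}
    \le t^2N\sum_{k\ge2}k\,2^{2-k}=6t^2N.
  \end{equation*}
  Thus~(ii) holds in both cases.
\end{proof}

The function $P$ may have poles along $\{f=0\}$, and we remove them by
multiplying by $f^2$. The appropriate weight is
\begin{equation}\label{e:W}
  W:=\frac{e^{-\p}}{\max\{|f|,e^\p\}}.
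\end{equation}
Indeed, almost everywhere on $B$ we have
\begin{equation}\label{e:ids}
  |f|/s=\max\{|f|,e^\p\}\le1
  \quad\text{and}\quad
  |f|^2W=Rs.
\end{equation}
\begin{Prop}\label{P:approx}
  There is a holomorphic function $F$ on $B$ such that
  \begin{equation*}
    (f^2-F)W\in L^2(B)
    \quad\text{and}\quad
    \int_B|F|^2\le32\,C\,t^2\Vol\{R>t\}.
  \end{equation*}
\end{Prop}
\begin{proof}
  Set $F:=f^2P$ on $X$. By~\eqref{e:ids} and Lemma~\ref{L:taylor}, we have
  \begin{equation*}
    |F|\le s^2|P|\le4tN
    \quad\text{and}\quad
    |f^2-F|\,W=Rs\,|1-P|\le2t+8t^2N
  \end{equation*}
  almost everywhere. Both assertions now follow from~\eqref{e:N}. In
  particular $F$ is square integrable, so it extends holomorphically from $X$
  to $B$.
\end{proof}

\section{Proof of the Main Theorem}\label{S:proof}
Let $\f$, $\fq=(f_1,\dots,f_m)$, $U$ and $\la=c_x^\fq(\f)<\infty$ be as in
Conjecture~B'.

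\subsection{Reduction to a principal ideal}
Since $|\fq|^2\le\sum_i|f_i|^2\le m|\fq|^2$, the number $\la$ is the minimum
of the jumping numbers of $\f$ relative to the nonzero $f_i$. Let $f$ be a
generator at which the minimum is attained. As $|f|\le|\fq|$, it is enough to
prove~\eqref{e:main} with $|f|$ in place of $|\fq|$.

Choose coordinates in which $x=0$ and $\overline B\subseteq U$. On $B$, any
smooth volume form of the manifold is comparable to the Euclidean one.
Subtracting a constant from $\f$, or multiplying $f$ by a nonzero constant,
leaves $\la$ unchanged and only rescales $r$. We may therefore assume that
$\f\le0$ and $|f|\le1$ on $B$.

\subsection{End of proof}
For $c>0$, let $R_c$ and $W_c$ be the functions $R$ and $W$
of~\S\ref{S:hartogs} associated to $\p=c\f$, and consider the ideal
\begin{equation*}
  J_c:=\{h\in\cO_0\mid hW_c\ \text{is square integrable near $0$}\}.
\end{equation*}
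Because $\f\le0$, both $R_c$ and $W_c$ increase with $c$. Hence the ideals
$J_c$ are totally ordered by inclusion, and $J:=\bigcup_{c>\la}J_c$ is an
ideal.

If $c>\la$, then $R_c=|f|e^{-c\f}$ is not square integrable near $0$, by the
definition of $\la$. By~\eqref{e:ids} we have
\begin{equation*}
  |f|^2W_c=R_c\min\{R_c,1\}\ge R_c-1,
\end{equation*}
so $f^2\notin J_c$. Thus $f^2\notin J$. Let $\delta>0$ be the constant that
Lemma~\ref{L:Krull} attaches to $J$ and $f^2$. It does not depend on $c$.

Now take $c>\la$ and $t\ge1$. The function $F$ given by
Proposition~\ref{P:approx} satisfies $f^2-F\in J_c\subseteq J$, and therefore
\begin{equation*}
  \delta\le\int_B|F|^2\le32\,C\,t^2\Vol\{R_c>t\}.
\end{equation*}
As $c$ decreases to $\la$, the sets $\{R_c>t\}$, which have finite volume,
decrease to a subset of $\{R_\la\ge t\}$. Hence
$\Vol\{R_\la\ge t\}\ge\delta/(32Ct^2)$. For $0<r\le1$ we take $t=2/r$ and
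obtain
\begin{equation*}
  \Vol\bigl(B\cap\{\la\f-\log|f|<\log r\}\bigr)
  =\Vol\{R_\la>1/r\}
  \ge\frac{\delta}{128\,C}\,r^2.
\end{equation*}
This proves Conjecture~B'. Conjecture~B is the case $\fq=\cO_x$.\qed

\begin{Remark}\label{R:open}
  As observed in~\cite{JM}, the estimate~\eqref{e:main} implies strong
  openness. Indeed, the integral of $|\fq|^2e^{-2\la\f}$ over the set
  in~\eqref{e:main} is at least $\kappa$, while for relatively compact $U$ the
  volume of this set tends to zero with $r$. So $|\fq|^2e^{-2\la\f}$ is not
  integrable near $x$. Applied to principal ideals, this gives the equality of
  multiplier ideals
  $\cJ(\f)_x=\bigcup_{\varepsilon>0}\cJ((1+\varepsilon)\f)_x$.
\end{Remark}

\end{document}
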